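\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\OP}{\mathrm{OP}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}
\def\refname{Bibliography}

\title[Universal adic actions of amenable groups]{Universal adic actions of amenable groups on the graph of ordered pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

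\begin{abstract}
We show that every countably infinite amenable group acts freely by homeomorphisms on the space of non-minimal paths of the graph of ordered pairs in such a way that the orbits are exactly the tail classes, each element locally changes only a finite beginning of a path, and the action is universal. That is, every free measure-preserving action of the group is isomorphic to this action with a suitable central measure. Neither a finite generator nor an auxiliary odometer is needed. This answers a question of Vershik and Zatitskii. We also prove a realization theorem for an arbitrary graded graph with infinite tail classes, in terms of its simplex of central measures.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

Let $G$ be a countably infinite amenable group. We obtain the following results on actions of $G$ on path spaces of graded graphs (Bratteli diagrams):

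-- $G$ has one continuous adic action on the graph $\OP$ of ordered pairs which realizes all its free measure-preserving actions (Theorem~\ref{t1});

-- a free action of $G$ on a zero-dimensional compact space can be realized, with all its invariant measures at once, on any graph with infinite tail classes whose simplex of central measures has a suitable face (Theorem~\ref{t2});

-- the central measures of $\OP$ form a Poulsen simplex (Proposition~\ref{p1});

-- in general, neither the hypotheses nor the exceptional sets in Theorem~\ref{t1} can be dropped (\S\,\ref{s8}).

We first explain how these results relate to earlier work.

\subsection{Universal realization}
Vershik \cite{V81} represented every ergodic automorphism as the lexicographic shift on the paths of a graph which depends on the automorphism. The problem of finding one graph for a whole class of actions is discussed in \cite{V16}. Vershik and Zatitskii \cite{VZ17} considered the groups $\mathbb Z$ and $\cD=\bigoplus_{i\ge0}\mathbb Z/2\mathbb Z$. They proved that an ergodic action with a two-element generator becomes, after multiplication by the odometer, isomorphic to the canonical action on $\OP$ with a central measure. They asked whether anything similar holds for non-Abelian amenable groups. For $\mathbb Z$ they later removed both restrictions by passing to another graph, the uniadic graph \cite{VZ18}, and made the isomorphism independent of the measure \cite{VZ19}. For general countable groups, universal minimal models were constructed by Weiss \cite{W} and Elek \cite{E}, without reference to a tail relation.

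Theorem~\ref{t1} keeps the graph $\OP$, removes both restrictions, and covers all infinite amenable groups. As in \cite{VZ19}, a single Borel map serves all invariant measures. For $\mathbb Z$ and $\cD$ the new action is not the canonical one. This is unavoidable, since the canonical actions have the odometer as a factor for every ordering of the edges of $\OP$. However, the two actions can be made to agree outside a set which is arbitrarily small for all central measures.

\subsection{Prescribed graphs}
If one asks only for a Borel action whose orbits are almost everywhere the tail classes, then the question belongs to orbit equivalence theory \cite{CFW}, \cite{DJK}, and only the number of ergodic central measures matters. Our actions are continuous, and their orbits are described at every point. Then the topology of the simplex of central measures matters too (Corollary~\ref{c2} and Proposition~\ref{p5}).

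The closest predecessors of Theorem~\ref{t2} are due to Ormes \cite{O} and to Kornfeld and Ormes \cite{KO}. They realize one ergodic automorphism, or countably many, by a minimal homeomorphism in a prescribed topological orbit equivalence class. We work with an entire face of measures and an arbitrary amenable group, but on a locally compact space. For the relation between locally compact Cantor systems and Bratteli diagrams, see \cite{Da}.

\subsection{The method}
The first half of the proof follows the proof of Dye's theorem \cite{Dye}, for all invariant measures simultaneously. A theorem of this kind was recently obtained by Elliott and Niu \cite{EN1}, \cite{EN2}: under amenability, aperiodicity and small-boundary assumptions, an affine homeomorphism of the simplices of invariant measures is implemented by an orbit equivalence which identifies the uniform tracial completions. We claim no novelty for the existence of such an equivalence. We need in addition that the transported action be almost everywhere locally constant, in the spirit of the one-measure theorems of \cite{HK} and \cite{dJS}, and so we give a complete proof.

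The second half is the main new step. We conjugate the action by a convergent sequence of finite permutations of paths until it becomes continuous, with the correct orbits, at every non-minimal path.

\subsection{Plan of the paper}
The definitions and the main statements are in \S\,\ref{s2}. Cutting and stacking relative to a face of measures is developed in \S\,\ref{s3}, and a universal compact $G$-space is prepared in \S\,\ref{s4}. The two halves of the construction occupy \S\,\ref{s5} and \S\,\ref{s6}, and they are combined in \S\,\ref{s7}. In \S\,\ref{s8} we examine the sharpness of the results.

\section{Graded graphs and adic actions}
\label{s2}

\subsection{Paths and central measures}
Let $\Gamma$ be a graded graph with finite floors $\Gamma_0,\Gamma_1,\dots$. Every vertex has an outgoing edge, and every vertex above floor~$0$ has a non-empty linearly ordered set of incoming edges. Let $\T(\Gamma)$ be the compact space of infinite paths starting on floor~$0$. A \emph{cylinder of rank $n$} is the set of paths with a given beginning of length~$n$.

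Let $H_n$ be the finite group of homeomorphisms which permute beginnings of length $n$ with a common end and keep the later edges. Put $H_\Gamma=\bigcup_n H_n$. The orbits of $H_n$ are the \emph{$\xi_n$-classes}, written $\xi_n(y)$, and the orbits of $H_\Gamma$ are the \emph{tail classes}. The $H_\Gamma$-invariant probability measures are called \emph{central}. They form a metrizable Choquet simplex $\Inv(\Gamma)$.

\emph{Throughout the paper all tail classes are assumed to be infinite.}

Let $V_n$ be the clopen set of paths whose first $n$ edges are least in their orders. It meets every $\xi_n$-class exactly once, so $\mu(V_n)=\int|\xi_n(y)|^{-1}\,d\mu(y)$ for central $\mu$. By Dini's theorem the integrands tend to zero uniformly. Thus
\begin{equation}
\label{eq1}
\min_{\mu\in\Inv(\Gamma)}\mu(V_n)>0,\qquad \lim_{n\to\infty}\ \max_{\mu\in\Inv(\Gamma)}\mu(V_n)=0.
\end{equation}
The paths in $\bigcap_nV_n$ are called \emph{minimal}. A tail class contains at most one of them. We denote the open set of non-minimal paths by $\T^\circ(\Gamma)$.

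\begin{lemma}
\label{l1}
If a locally constant function $f$ has positive integral for every central measure, then for all large $n$ its sum over every $\xi_n$-class is positive.
\end{lemma}

\begin{proof}
Otherwise a weak limit point of the uniform measures on exceptional classes is a central measure $\mu$ with $\int f\,d\mu\le0$.
\end{proof}

\subsection{The graph $\OP$ and its simplex}
The floors of $\OP$ are $\OP_0=\{0,1\}$ and $\OP_{n+1}=\OP_n\times\OP_n$. The vertex $(v_0,v_1)$ receives an edge of index $0$ from $v_0$ and an edge of index $1$ from $v_1$. The canonical action of $\mathbb Z$ is generated by the lexicographic shift, and the $i$th generator of $\cD$ switches the index of the $i$th edge while keeping the other indices and the later edges \cite{VZ17}.

We use the following results of Lindenstrauss, Olsen and Sternfeld \cite{LOS}.

(P1) Up to affine homeomorphism there is exactly one metrizable simplex with more than one point whose extreme points are dense. It is called the \emph{Poulsen simplex}.

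(P2) Every metrizable simplex is affinely homeomorphic to a proper closed face of the Poulsen simplex.

(P3) Every affine homeomorphism between two proper closed faces of the Poulsen simplex extends to an affine homeomorphism of the simplex onto itself.

\begin{proposition}
\label{p1}
$\Inv(\OP)$ is a Poulsen simplex.
\end{proposition}

\begin{proof}
The distribution of the vertex on floor $n$ determines the values of a central measure on all cylinders of rank at most $n$. It therefore suffices to realize, by an ergodic central measure, any distribution $p$ on $\OP_n$ whose values are multiples of $2^{-m}$. A vertex on floor $n+m$ is a word of $2^m$ vertices of floor $n$. Choose such a word $w_{n+m}$ with frequencies $p$, and put $w_{j+1}=(w_j,w_j)$ for $j\ge n+m$. The paths through all the $w_j$ form a closed tail-invariant set carrying exactly one central measure. This measure is ergodic and has distribution $p$ on floor $n$.
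\end{proof}

This settles the question in \cite[\S\,5.2]{VZ17}. Indeed, the change of variables which identifies $\Inv(\OP)$ with the simplex $\mathbb M$ considered there is continuous on a set of full measure for all central measures, and so it induces an affine homeomorphism.

\subsection{Adic actions and the main theorems}

\begin{definition}
\label{d1}
An \emph{adic action} of $G$ on $\Gamma$ is a free action on $\T^\circ(\Gamma)$ with the following properties:

(A1) its orbits are the intersections of the tail classes with $\T^\circ(\Gamma)$;

(A2) in a neighbourhood of each point of $\T^\circ(\Gamma)$, each $g\in G$ coincides with an element of $H_\Gamma$.
\end{definition}

By (A2), the action is by homeomorphisms. By (A1), its invariant probability measures are precisely the central measures; here we use that a Borel set meeting each infinite class at most once has measure zero for an invariant probability measure. If $\Gamma$ has only one minimal path, then the action extends continuously to all of $\T(\Gamma)$ and fixes that path.

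\begin{theorem}
\label{t1}
Every countably infinite amenable group $G$ has an adic action on $\OP$ with the following property. For every free Borel action of $G$ on a standard Borel space $Z$ there are an invariant Borel set $Z_0\subset Z$, of full measure for all invariant probability measures, and an equivariant Borel injection $Z_0\to\T^\circ(\OP)$. In particular, every free measure-preserving action of $G$ on a standard probability space is isomorphic to this adic action with some central measure.

If $G=\mathbb Z$ or $G=\cD$, then, given a finite set $L\subset G$ and $\eps>0$, the action can be chosen so that each element of $L$ acts as in the canonical action outside a set of measure less than $\eps$ for every central measure.
\end{theorem}

Write $M_G(X)$ for the simplex of invariant probability measures of a compact $G$-space $X$.

\begin{theorem}
\label{t2}
Let a countably infinite amenable group $G$ act freely and continuously on a zero-dimensional compact metrizable space $X$. Let $\alpha$ be an affine homeomorphism of a non-empty closed face $Q$ of $M_G(X)$ onto a closed face of $\Inv(\Gamma)$. Then there are an adic action of $G$ on $\Gamma$ and an equivariant Borel injection into $\T^\circ(\Gamma)$ which is defined on an invariant Borel subset of $X$ of full measure for all $\mu\in Q$ and takes each $\mu\in Q$ to $\alpha(\mu)$.
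\end{theorem}

Both theorems are proved in \S\,\ref{s7}.

\section{Cutting and stacking relative to a face}
\label{s3}

\subsection{Almost clopen sets and links}
Let a countable group $H$ act by homeomorphisms on a zero-dimensional compact metrizable space $X$, and let $K$ be a non-empty closed face of $M_H(X)$. A Borel set is \emph{null} if it has measure zero for all $\mu\in K$, and \emph{full} if its complement is null. `Almost everywhere' refers to these null sets. In \S\,\ref{s3} and \S\,\ref{s5}, sets and maps are considered modulo null sets. Put
$$
\wh A(\mu)=\mu(A)\quad(\mu\in K),\qquad \|A\|=\sup_K\wh A.
$$
We call $\|A\|$ the \emph{norm} of $A$. A function on $K$ is \emph{positive} if it is strictly positive at every point.

A set is \emph{almost open} if it differs from an open set by a null set. It is \emph{almost clopen} if both it and its complement are almost open. We call $(X,H,K)$ a \emph{system} if almost every orbit is infinite and the fixed-point set of every element of $H$ is almost clopen. One example is $(\T(\Gamma),H_\Gamma,\Inv(\Gamma))$. Another is any almost everywhere free action of an infinite group.

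We use four elementary facts about systems.

(F1) The function $\wh A$ is lower semicontinuous for almost open $A$ and continuous for almost clopen $A$. Hence, if almost open sets $A_n$ increase to a full set, then $\|X\setminus A_n\|\to0$ by Dini's theorem.

(F2) The almost clopen sets form an invariant algebra. If such a set is partitioned into finitely many almost open sets, then all of them are almost clopen.

(F3) Since $K$ is a face, an invariant measure dominated by a multiple of an element of $K$ is itself a multiple of an element of $K$.

(F4) A Borel set meeting each orbit at most once is null.

\begin{definition}
A \emph{link} is a Borel bijection $A\to B$ between almost clopen sets such that $A$ is a countable union of almost open sets on each of which the bijection agrees with an element of $H$.
\end{definition}

Links preserve all measures in $K$ and, by (F2), take almost clopen sets to almost clopen sets. Inverses, compositions, restrictions to almost clopen sets and finite disjoint unions of links are links. The set on which two links agree is almost clopen, by the assumption on fixed points.

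The next lemma is a variant of the comparison argument of Glasner and Weiss \cite{GW}.

\begin{lemma}
\label{l2}
If $A$ and $B$ are almost clopen and $\wh A=\wh B$, then there is a link $A\to B$.
\end{lemma}

\begin{proof}
Write $H=\{h_1,h_2,\dots\}$ and define almost clopen sets
$$
A_i=\Bigl(A\setminus\bigcup_{j<i}A_j\Bigr)\cap h_i^{-1}\Bigl(B\setminus\bigcup_{j<i}h_jA_j\Bigr).
$$
The remainders $A'=A\setminus\bigcup A_i$ and $B'=B\setminus\bigcup h_iA_i$ satisfy $\wh{A'}=\wh{B'}$ and $HA'\cap B'=\varnothing$. Suppose $\mu(A')>0$ for some $\mu\in K$. The normalized restriction of $\mu$ to $HA'$ belongs to $K$ by (F3), and it charges $A'$ but not $B'$. This is impossible, so both remainders are null. The required link equals $h_i$ on $A_i$.
\end{proof}

\begin{lemma}
\label{l3}
Let $A$ be almost clopen.

{\rm 1)} There is an almost clopen $B\subset A$ with $\wh B=\wh A/2$.

{\rm 2)} If $\wh A=f_1+\dots+f_r$, where the $f_i$ are positive continuous affine functions, then $A$ has a partition into almost clopen sets $A_i$ with $\wh{A_i}=f_i$.
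\end{lemma}

\begin{proof}
1) Enumerate the pairs $(O_j,h_j)$ with $O_j$ clopen, $h_j\in H$ and $h_jO_j\cap O_j=\varnothing$. Starting with $R_0=A$, put
$$
B_j=O_j\cap R_{j-1}\cap h_j^{-1}R_{j-1},\qquad R_j=R_{j-1}\setminus(B_j\cup h_jB_j).
$$
The set $\bigcap R_j$ meets each orbit at most once, so it is null. Thus $B=\bigcup B_j$ and $\bigcup h_jB_j$ are almost open, have equal measures, and partition $A$. Apply (F2).

2) We first show that, for almost clopen $C$, every continuous affine $f$ with $0\le f\le\wh C$ lies in the uniform closure $\mathcal S$ of the set of functions $\wh B$ with $B\subset C$ almost clopen. Halving $B_1\triangle B_2$ and adding $B_1\cap B_2$ shows that $\mathcal S$ is convex.

If $f\notin\mathcal S$, the Hahn--Banach theorem gives $\mu,\nu\in K$ and $a,b\ge0$ such that
$$
af(\mu)-bf(\nu)>\sup_B\lambda(B)=\lambda^+(C),\qquad\text{where }\lambda=a\mu-b\nu.
$$
The equality holds because clopen sets are dense in the measure algebra of $|\lambda|$. The Jordan components $\lambda^\pm$ are invariant and dominated by $a\mu$ and $b\nu$. By (F3) they lie in the cone over $K$. Extending $f$ linearly to this cone, we obtain the contradiction
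$$
af(\mu)-bf(\nu)=f(\lambda^+)-f(\lambda^-)\le\lambda^+(C).
$$

Now choose successively disjoint almost clopen sets $B_i\subset A$ with $f_i/3<\wh{B_i}<2f_i/3$, by approximating $f_i/2$ in what is left of $A$. The functions $f_i-\wh{B_i}$ are positive and add up to the measure of the remainder, so the procedure can be repeated indefinitely. Taking unions gives disjoint almost open sets $A_i\subset A$ with $\wh{A_i}=f_i$. They partition $A$, and (F2) applies.
\end{proof}

\subsection{Castles}
A \emph{castle} $\cC$ is a finite partition of $X$ into almost clopen \emph{levels}, grouped into \emph{towers}, together with links $e_{ji}\colon A_i\to A_j$ between the levels of each tower such that $e_{kj}e_{ji}=e_{ki}$. For $x\in A_i$ let $\cC(x)$ be the finite set of the points $e_{ji}x$. The \emph{weight} of a tower is the function $\wh{A_i}$, which is the same for all its levels. Null towers are discarded. A castle is \emph{positive} if all its weights are positive.

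An almost clopen partition of one level, transported by the links, \emph{cuts} a tower into \emph{columns}. By cutting we can make any finitely many almost clopen sets into unions of levels. Columns of equal weight can be \emph{stacked} into one tower by adding links between them. A \emph{refinement} of a castle is the result of cutting and then stacking.

A system is \emph{approximately finite} if for every finite $L\subset H$ and every $\eps>0$ there is a castle with
\begin{equation}
\label{eq2}
\|\{x\colon Lx\not\subset\cC(x)\}\|<\eps.
\end{equation}
The system of a graph is approximately finite, as the cylinders of a large rank show.

\begin{lemma}
\label{l4}
Let $\cC$ be a positive castle in an approximately finite system. Given a finite $L\subset H$, finitely many clopen sets and $\eps>0$, there is a positive refinement of $\cC$ which satisfies \eqref{eq2} and in which each of the given sets is within $\eps$ in norm of a union of levels.

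If all measures in $K$ have full support, we may also require that each link of the refinement agree with each $h\in L$ either on its whole domain or nowhere.
\end{lemma}

\begin{proof}
Let $\delta>0$. By (F1) there is a finite $L'\supset L$ such that $\cC(x)\subset L'x$ outside a set of norm less than $\delta$. Take a castle $\cC^*$ satisfying \eqref{eq2} for $L'$ and $\delta$. The set $Z=\{x\colon\cC(x)\subset\cC^*(x)\}$ is almost clopen and invariant under the links of $\cC$, and $\|X\setminus Z\|<2\delta$.

Cut $\cC^*$ so that the levels of $\cC$, and the sets where a link of $\cC$ agrees with a link of $\cC^*$, become unions of levels. In each resulting tower, the levels contained in $Z$ form a stack of columns of $\cC$. Take these stacks as towers, and keep $\cC$ on $X\setminus Z$. We obtain a refinement $\cC'$ of $\cC$ with $\cC'(x)=\cC^*(x)\cap Z$ for $x\in Z$. It satisfies \eqref{eq2} with $(2|L|+3)\delta$ in place of $\eps$. Further cutting makes the given clopen sets unions of levels and ensures the last requirement of the lemma. If all measures have full support, then every non-null tower has positive weight, and the proof is complete.

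In general we must restore positivity. By repeated halving, cut from each tower of $\cC'$ a column with $2^{-m}$ times its weight. Let $W$ be the union of these columns, so that $\wh W=2^{-m}$. The restriction of $\cC$ to $W$ has $2^{-m}$ times the weights of $\cC$, and these are positive.

By Lemmas~\ref{l2} and~\ref{l3} we can cut and stack this restriction so as to obtain, for each tower $t$ of $\cC'$, a tower composed of columns of $\cC$ in the same way as $t$ and having a small constant weight $\eta>0$. For small $\eta$, a column of positive weight is left over in each tower of the restriction. Unite each new tower, level by level, with the part of $t$ outside $W$, and keep the leftover columns as separate towers. The result is a positive refinement of $\cC$ which coincides with $\cC'$ outside $W$. It remains to take $\delta$ small and $m$ large.
\end{proof}

\section{A universal compact $G$-space}
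\label{s4}

In this section $G$ is countably infinite and amenable, with identity $e$.

\subsection{Tilings}
The following lemma uses the exhaustion argument of Connes, Feldman and Weiss \cite{CFW}.

\begin{lemma}
\label{l5}
A system $(X,G,K)$ with an almost everywhere free action is approximately finite. The towers in \eqref{eq2} can be taken of the form $(sB)_{s\in S}$, with $B$ clopen and $S\subset G$ finite, and with links given by the group elements $s's^{-1}$.
\end{lemma}

\begin{proof}
We may assume that $e\in L=L^{-1}$. Choose a finite non-empty $F\subset G$ such that $\partial F=LF\setminus F$ has at most $\delta|F|$ elements. Let $(O_n)$ list, each infinitely often, the clopen sets whose translates by the elements of $LF$ are pairwise disjoint. Put $R_0=X$. Let $B_n$ be the clopen set of those $x\in O_n$ for which
\begin{equation}
\label{eq3}
Fx\cap R_{n-1}\ne\varnothing,\qquad|\partial F\,x\cap R_{n-1}|\le\delta\,|Fx\cap R_{n-1}|,
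\end{equation}
and put $R_n=R_{n-1}\setminus LFB_n$. Call the sets $Fx\cap R_{n-1}$, $x\in B_n$, \emph{tiles}. The points which are removed without entering a tile form a set of norm at most $\delta$. If $y$ and $sy$, $s\in L$, both belong to tiles, then they belong to the same tile.

We claim that $R=\bigcap R_n$ is null. Suppose $\mu(R)>0$. Since
$$
\int|\partial F\,x\cap R|\,d\mu=|\partial F|\,\mu(R)\le\delta\int|Fx\cap R|\,d\mu,
$$
some point $x$ with trivial stabilizer satisfies \eqref{eq3} with $R$ in place of $R_{n-1}$. For large $n$ we have $LFx\cap R_{n-1}=LFx\cap R$, and $x\in O_n$ for infinitely many $n$. So $x\in B_n$ for some $n$, and a point of $R$ is removed, which is absurd.

By (F1), $\|R_n\|<\delta$ for some $n$. Sort the tiles of the first $n$ steps into towers according to their step and shape, and let the rest of $X$ be a tower with one level. The exceptional set in \eqref{eq2} has norm at most $2\delta|L|$.
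\end{proof}

\subsection{The space of colourings}
Put $J=(G\setminus\{e\})\sqcup\mathbb N$ and
$$
U=\bigl\{u\in\{0,1,2\}^{J\times G}\colon u(s,sh)\ne u(s,h)\text{ for all }s\in G\setminus\{e\},\ h\in G\bigr\}.
$$
The action $(gu)(j,h)=u(j,hg)$ on $U$ is continuous and free. The use of proper colourings to obtain a universal free action is taken from Elek \cite{E}.

\begin{lemma}
\label{l6}
{\rm 1)} Every free Borel $G$-space has an equivariant Borel injection into $U$. Every free zero-dimensional compact metrizable $G$-space $X$ has an equivariant continuous injection into $U$ which takes $M_G(X)$ onto a proper closed face of $M_G(U)$.

{\rm 2)} $M_G(U)$ is a Poulsen simplex.
\end{lemma}

\begin{proof}
An equivariant map $Z\to U$ has the form $z\mapsto(c_j(hz))_{j,h}$, where the functions $c_j\colon Z\to\{0,1,2\}$ satisfy $c_s(sz)\ne c_s(z)$.

1) Partition $Z$ into countably many Borel sets $A$ with $sA\cap A=\varnothing$. Colour them in turn, giving each point $z$ the least colour not yet used at $sz$ or $s^{-1}z$ (cf.\ \cite{KST}). This defines $c_s$. Note that the same procedure extends any Borel partial proper colouring. For $c_n$, $n\in\mathbb N$, take the indicators of a separating sequence of Borel sets. In the compact case the partitions can be finite and all the sets clopen. The face is proper because the functions $c_n$ omit the value $2$.

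2) Fix $\mu\in M_G(U)$ and finite sets $J_0\subset J$ and $W\subset G$. Let $L$ consist of $W$ and the sets $s^{\pm1}W$, $s\in J_0\cap G$. Take any ergodic $\zeta\in M_G(U)$; it is non-atomic. Apply Lemma~\ref{l5} with $K=\{\zeta\}$ to obtain a castle $\cC$.

In each tower $(hB)_{h\in S}$, partition $B$ into Borel sets $B_a$ indexed by the patterns $a$ on $J_0\times S$ that occur in $U$, so that $\zeta(B_a)=\zeta(B)\mu(a)$. Put $c_j(hz)=a(j,h)$ for $z\in B_a$, $h\in S$ and $j\in J_0$. For $s\in J_0\cap G$, erase $c_s(z)$ whenever $sz$ or $s^{-1}z$ is outside $\cC(z)$. The remaining partial colouring is proper, and we extend it as above. For $j\notin J_0$ put $c_j(z)=z(j,e)$.

We have defined an equivariant Borel map $U\to U$, and the image of $\zeta$ under it is ergodic. On each level $hB$ with $Lh\subset S$, the pattern seen on $J_0\times W$ has exactly its $\mu$-distribution. These levels have total measure greater than $1-\eps$. Thus the ergodic measures are dense. The simplex has more than one point because the rows indexed by $\mathbb N$ are unconstrained.
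\end{proof}

\subsection{Passing to measures of full support}
Let $\Sigma=\{0,1\}^{\mathbb N\times G}$, with the shift action. The next lemma is a simple form of the overwriting technique used for minimal models by Downarowicz \cite{Do} and by Frej and Huczek \cite{FH}.

\begin{lemma}
\label{l7}
Let $K$ be a non-empty closed face of $M_G(U)$. There is an equivariant Borel injection $\psi$ of a full invariant subset of $U$ into $\Sigma$ which induces an affine homeomorphism of $K$ onto a closed face of $M_G(\Sigma)$ consisting of measures of full support.
\end{lemma}

\begin{proof}
Let $(C_k)$ list the clopen subsets of $U$, each infinitely often. Enumerate all patterns $p_n\in\{0,1\}^{\{1,\dots,k_n\}\times W_n}$, where $W_n\subset G$ is finite and non-empty.

For any finite non-empty $F\subset G$, a greedy choice along a fine clopen partition gives a clopen set $M$ such that the sets $gM$, $g\in F$, are disjoint and $F^{-1}FM=U$. Then $|F|^{-2}\le\wh M\le|F|^{-1}$. Taking large sets $F\supset W_n$, we choose inductively clopen sets $M_n$ with disjoint translates $wM_n$, $w\in W_n$, such that
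\begin{equation}
\label{eq4}
|W_n|\sum_{m>n}\|W_mM_m\|<\min_K\wh{M_n}\quad\text{for all }n.
\end{equation}

Start with the functions $f_k=1_{C_k}$. At step $n$ redefine $f_k(wx)=p_n(k,w)$ for $x\in M_n$, $w\in W_n$ and $k\le k_n$. Outside the invariant null set $G\cdot\limsup_n W_nM_n$, only finitely many values are ever changed at any given point. There we put $\psi(x)(k,h)=f_k(hx)$, using the final functions. Each clopen set occurs infinitely often in the list, so $\psi$ is injective.

Each final $f_k$ differs from a continuous function on a set of arbitrarily small norm. Hence $\mu\mapsto\psi_*\mu$ is continuous on $K$. By \eqref{eq4}, the pattern $p_n$ has positive measure for every $\psi_*\mu$. Finally, an invariant measure dominated by a multiple of $\psi_*\mu$ is carried by the image of $\psi$. Its pull-back is a multiple of an element of $K$ by (F3). So $\psi_*K$ is a face.
\end{proof}

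\section{Almost adic actions}
\label{s5}

In this section and the next we write $Y=\T(\Gamma)$ and use the system $(Y,H_\Gamma,\Inv(\Gamma))$.

\begin{definition}
An \emph{almost adic action} is a free Borel action of $G$ on a full tail-invariant subset of $Y$ whose orbits are the tail classes and whose elements are links $Y\to Y$.
\end{definition}

The canonical actions of $\mathbb Z$ and $\cD$ on $\OP$ are examples.

Suppose that the faces of two systems are identified by an affine homeomorphism. Two castles, one in each system, are \emph{matched} if a bijection of their levels is given which takes towers to towers of the same weight. By Lemmas~\ref{l2} and~\ref{l3}, any positive refinement of one of them can be \emph{copied}: the same cutting and stacking can be carried out in the other, and the resulting castles are again matched.

\begin{proposition}
\label{p2}
Let $(X,G,K)$ be a system in which $G$ is amenable, the action is almost everywhere free, and all measures in $K$ have full support. Let $\beta\colon\Inv(\Gamma)\to K$ be an affine homeomorphism. Then there is a Borel bijection $\Phi$ between full invariant subsets of $Y$ and $X$ such that $\Phi_*\mu=\beta(\mu)$ for all central $\mu$ and the action $c(g)=\Phi^{-1}g\Phi$ is almost adic.

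If matched positive castles $\cE_0$ in $Y$ and $\cC_0$ in $X$ are given, then $\Phi$ can be chosen to carry the levels and links of $\cE_0$ to those of $\cC_0$.
\end{proposition}

\begin{proof}
If no castles are given, start with the castles having one level. Exhaust both groups by increasing finite sets, and enumerate the clopen sets in both spaces. We construct successive matched positive refinements $\cC_n$ and $\cE_n$.

For odd $n$, apply Lemma~\ref{l4}, including its last assertion, to $\cC_{n-1}$. Use the $n$th finite subset of $G$, the first $n$ clopen sets, and $\eps=2^{-n}$. This is possible by Lemma~\ref{l5}. Copy the refinement to $Y$. For even $n$, apply the first assertion of Lemma~\ref{l4} to $\cE_{n-1}$ in the same way, and copy the refinement to $X$.

Assign to each point the sequence of levels that contain it. Identifying matched levels, we obtain maps $\pi_X$ and $\pi_Y$ into the same product of finite sets. By the Borel--Cantelli lemma, each clopen set is determined almost everywhere by this sequence. So both maps are injective on full Borel sets. Also $(\pi_Y)_*\mu=(\pi_X)_*\beta(\mu)$, since matched levels have equal weights. Hence $\Phi=\pi_X^{-1}\pi_Y$ is a Borel bijection between full sets, and $\Phi_*\mu=\beta(\mu)$.

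Matched links act in the same way on the levels of all later castles. Therefore $\Phi$ intertwines them almost everywhere. By \eqref{eq2}, almost every $G$-orbit is $\bigcup_n\cC_n(x)$ and almost every tail class is $\bigcup_n\cE_n(y)$. After removing invariant null sets, $\Phi$ maps tail classes onto free $G$-orbits.

Fix $g\in G$. For almost every $x$ there is an odd $n$ such that $g$ belongs to the $n$th finite set and $gx\in\cC_n(x)$. Then $g$ agrees with one link of $\cC_n$ on the whole level containing $x$. On the matched level, $c(g)$ agrees with a link of $\cE_n$. Countably many such levels cover $Y$ up to a null set, so $c(g)$ is a link.
\end{proof}

\section{From almost adic actions to adic actions}
\label{s6}

\begin{proposition}
\label{p3}
Let $c$ be an almost adic action of $G$ on $\Gamma$, and let $\eps>0$. There are an adic action $b$ and a Borel bijection $\theta$ between full invariant subsets of $Y$ such that $b(g)\theta=\theta c(g)$ for all $g\in G$. The map $\theta$ moves each point within its tail class, and $\|\{y\colon\theta y\ne y\}\|<\eps$.
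\end{proposition}

We shall define $b$ permanently on larger and larger finite pieces of tail classes. At each stage a small proportion of the old pieces cannot be extended where they lie. We move them into empty space reserved for them at the preceding stage. In this section we distinguish between statements that hold everywhere and those that hold almost everywhere.

\subsection{Schemes and rooms}

\begin{definition}
A \emph{scheme} $\cI$ consists of a clopen set $I\subset Y$, a partition of $I$ into finite \emph{islands}, and a $G$-valued cocycle $\omega(y',y)$ on pairs of points of the same island, with $\omega(y',y)\ne e$ for $y'\ne y$. These data must have some finite \emph{rank} $N$: each island lies in a $\xi_N$-class, and the data depend only on the beginnings of length $N$.
\end{definition}

We write $g[y]=y'$ when $\omega(y',y)=g$. For $P\subset G$, we say that $P[y]$ is defined if $g[y]$ is defined for all $g\in P$. Let $\Omega(\cI)$ be the finite set consisting of $e$ and the values of $\omega$. One scheme \emph{extends} another if it has all the relations $g[y]=y'$ of the other. An almost adic action $c$ \emph{fits} a scheme if $c(g)y=g[y]$ for almost all $y$ for which $g[y]$ is defined.

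A \emph{$P$-room} for $(c,\cI)$ is a clopen set $M$ such that $\wh M$ is positive and, modulo null sets, the sets $c(g)M$, $g\in P$, are disjoint from one another and from $I$.

\begin{lemma}
\label{l8}
Let $c$ be almost adic, let $P\subset G$ be finite with $e\in P$, and let $\delta>0$.

{\rm 1)} For every large $N$, the action $c$ fits a scheme whose islands are $\xi_N$-classes and in which $P[y]$ is defined outside a clopen set of norm less than $\delta$. The scheme has a rank $N'\ge N$ such that its domain is a union of non-null cylinders of rank $N'$.

{\rm 2)} There are clopen sets $M$ and $W$, with $\wh M$ positive and $\|W\|<\delta$, such that, modulo null sets, the sets $c(g)M$, $g\in P$, are disjoint and contained in $W$.
\end{lemma}

\begin{proof}
1) The sets $\{y\colon c(P)y\subset\xi_N(y)\}$ are almost open and increase to a full set. By (F1), their complements have norm less than $\delta/2$ for large $N$. Fix such an $N$.

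Define $\omega$ almost everywhere by $c(\omega(y',y))y=y'$. The function $y\mapsto(\omega(hy,y))_{h\in H_N}$ takes countably many values, each on an almost open set. For $N'\ge N$, consider the union of the cylinders of rank $N'$ on which this function is almost everywhere constant. The union is $H_N$-invariant by the cocycle identity, and it increases to a full set as $N'$ grows. Choose $N'$ for which its complement has norm less than $\delta/2$, and remove the null cylinders. The constant values on the remaining cylinders define the scheme.

2) Take a scheme as in 1) with $\delta=1/2$. Let $A$ be the set where $P[y]$ is defined, so that $\wh A>1/2$. Let $n$ be at least the rank of the scheme. From each $\xi_n$-class meeting $A$ choose one point of $A$, by a rule depending only on beginnings of length $n$. Let $M$ be the set of chosen points, and put $W=P[M]$. Then $\wh M$ is positive and the translates are disjoint. Moreover, $\|W\|\le|P|\,\|V_n\|$, which is small for large $n$ by \eqref{eq1}.
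\end{proof}

\subsection{The inductive step}
For $h\in H_\Gamma$ let $\supp h$ be the set of points moved by $h$.

\begin{lemma}
\label{l9}
Let $L,L'\subset G$ be finite sets containing $e$, and let $n\ge1$ and $\eps>0$. Suppose that an almost adic action $c$ fits a scheme $\cI$ with domain $I\subset\T^\circ(\Gamma)$, and that $(c,\cI)$ has an $L\Omega(\cI)$-room. Then there are $h\in H_\Gamma$ with $\|\supp h\|<\eps$ and a scheme $\cI'$ extending $\cI$ such that $c'=hch^{-1}$ fits $\cI'$ and

{\rm (a)} $L[y]$ is defined in $\cI'$ for every $y\in I$;

{\rm (b)} any two points of $I$ in the same $\xi_n$-class lie in the same island of $\cI'$;

{\rm (c)} the domain of $\cI'$ is $Y\setminus V_m$ for some $m\ge n$;

{\rm (d)} $(c',\cI')$ has an $L'\Omega(\cI')$-room.
\end{lemma}

\begin{proof}
Put $P=L\Omega(\cI)$. Let $M$ be the given room, and put $\rho=\min\wh M>0$. Consider the equivalence relation on $I$ generated by the islands and by the $\xi_n$-classes intersected with $I$. Call its classes \emph{blocks}. This relation has finite rank, so the sizes of the blocks are bounded by some $k\ge1$. Fix $\delta>0$ with
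$$
\delta<\frac{\rho}{5k},\qquad(4k+2)\delta<\eps.
$$

\emph{Step 1: tiles.} Take a scheme $\cJ$ as in part 1) of Lemma~\ref{l8}, for $P$ and $\delta$. Choose $N$ so large that $\|V_N\|<\delta$ and that $\cI$, $M$ and the blocks have rank at most $N$. Call the islands of $\cJ$ \emph{tiles}. A block which meets a tile is contained in it.

Two statements hold almost everywhere on the tiles, because $c$ fits both schemes and $M$ is a room:

(i) the cocycles of $\cI$ and $\cJ$ agree on the islands of $\cI$ inside a tile;

(ii) the sets $P[x]$ of $\cJ$, for those $x\in M$ where they are defined, are disjoint from one another and from $I$.

\noindent
Both statements depend only on beginnings of length $N'$, and the domain of $\cJ$ consists of non-null cylinders of that rank. So they hold in every tile.

\emph{Step 2: space for the next room.} Put $P'=L'\Omega(\cJ)$, and let $d$ bound the sizes of the tiles. By compactness of $I$ and \eqref{eq1}, choose $m\ge n$ with $V_m\cap I=\varnothing$ and $\|V_m\|<\delta/(2d)$. By part 2) of Lemma~\ref{l8}, choose clopen sets $M'$ and $W$ for the set $P'$, with $\|W\|<\min\wh{V_m}$. Delete from $\cJ$ all tiles which meet $V_m\cup W$. Their union has norm less than $\delta$. Thus the clopen set $B$ of points $y$ for which $P[y]$ is not defined in the remaining scheme has norm less than $2\delta$.

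\emph{Step 3: moving blocks.} Call a block \emph{bad} if it meets $B$. Call the points of $M\setminus B$ \emph{vacancies}. In each tile, group the vacancies into $k$-tuples by a rule of finite rank, leaving fewer than $k$ of them unused.

The \emph{density} of a family of disjoint finite sets of finite rank is the measure of a set containing one point of each. For every central measure, the bad blocks have density less than $2\delta$, and the tiles have density less than $\delta$. Hence the $k$-tuples have density greater than
$$
\frac{\rho-2\delta}{k}-\delta>2\delta.
$$
By Lemma~\ref{l1}, for a large $N''$ every $\xi_{N''}$-class contains more tuples than bad blocks. In each such class assign distinct tuples to the bad blocks. This choice, and the choices in the next paragraph, are made to depend only on beginnings of length $N''$.

Consider a bad block. Choose a point $y_i$ in each of its islands, and distinct vacancies $x_i$ in the assigned tuple. Whenever $g[y_i]$ is defined in $\cI$, exchange it with the point $g[x_i]$ of $\cJ$. The latter is defined because $\Omega(\cI)\subset P$. By (ii), all these exchanges involve distinct points. They define an involution $\sigma\in H_{N''}$ with $\|\supp\sigma\|<4k\delta$.

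Let $\cI''$ be the image of $\cJ$ under $\sigma$, with domain $I''$. The action $\sigma c\sigma$ fits $\cI''$. We check that $\cI''$ extends $\cI$ and satisfies (a) and (b). A block which is not bad is fixed pointwise by $\sigma$ and lies in one tile, and $P[y]$ is defined in $\cJ$ at each of its points. For it the assertions follow from (i). A bad block is the $\sigma$-image of a subset of one tile. On each of its islands the cocycle is preserved by construction. Finally, $L[g[x_i]]$ is defined in $\cJ$ for $g\in\Omega(\cI)$, because $Lg\subset P$.

\emph{Step 4: the new room.} The involution $\sigma$ moves only points of $I$ and of the remaining tiles, so it fixes $V_m$ pointwise. Hence both $V_m$ and $\sigma W$ are disjoint from $I''$. Since $\|\sigma W\|<\min\wh{V_m}$, Lemma~\ref{l1} gives an involution $\tau\in H_\Gamma$ which exchanges $\sigma W\setminus V_m$ with a part of $V_m\setminus\sigma W$ and fixes all other points. In particular, $\tau$ fixes $I''$ pointwise, and $\|\supp\tau\|<2\delta$.

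Put $h=\tau\sigma$. Obtain $\cI'$ from $\cI''$ by adding all other points of $Y\setminus V_m$ as one-point islands. Then $c'=hch^{-1}$ fits $\cI'$, and (a)--(c) hold. Since $hW\subset V_m$ and $\Omega(\cI')\subset\Omega(\cJ)$, the set $hM'$ is the room required in (d).
\end{proof}

\subsection{Proof of Proposition~\ref{p3}}
Exhaust $G$ by increasing finite sets $L_n\ni e$. Start with $c_0=c$ and the empty scheme $\cI_0$, which has an $L_1$-room by Lemma~\ref{l8}. At step $n$ apply Lemma~\ref{l9} with $L=L_n$, $L'=L_{n+1}$ and $\eps2^{-n-1}$ in place of $\eps$. We obtain elements $h_n$, successively extending schemes $\cI_n$, and actions
$$
c_n=\theta_nc\,\theta_n^{-1},\qquad\theta_n=h_n\cdots h_1.
$$

By (c), the domains of the schemes exhaust $\T^\circ(\Gamma)$. By (a), for every non-minimal $y$ and every $g\in G$, the point $g[y]$ is defined in all sufficiently late schemes. It does not depend on the scheme, and we denote it by $b(g)y$. The cocycle identity shows that $b$ is an action, and it is free because $\omega(y,y)=e$. Property (A2) holds because schemes have finite rank. Islands lie in tail classes, and together with (b) this gives (A1).

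The sets $\{\theta_n\ne\theta_{n-1}\}$ and $\{\theta_n^{-1}\ne\theta_{n-1}^{-1}\}$ have norm less than $\eps2^{-n-1}$. So both $\theta_ny$ and $\theta_n^{-1}y$ are eventually constant for almost every $y$. The limits are mutually inverse Borel maps between full sets, and they move points within tail classes. The first limit $\theta$ moves a set of norm less than $\eps$. Since $c_n$ fits $\cI_n$, for almost every $y$ and all large $n$ we have
$$
\theta c(g)y=\theta_nc(g)y=c_n(g)\theta_ny=c_n(g)\theta y=b(g)\theta y.
$$
It remains to discard an invariant null set. \qed

\section{Proofs of the main theorems}
\label{s7}

\subsection{Realization of a face}
Combining Lemma~\ref{l7} with Propositions~\ref{p2} and~\ref{p3} gives the following statement. Note that the map $\theta$ preserves every central measure.

\smallskip
$(*)$ \emph{If $\beta$ is an affine homeomorphism of $\Inv(\Gamma)$ onto a closed face $K$ of $M_G(U)$, then there are an adic action on $\Gamma$ and an equivariant Borel bijection between full invariant subsets of $\T^\circ(\Gamma)$ and $U$ which takes each central measure $\mu$ to $\beta(\mu)$.}
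\smallskip

\begin{proof}[Proof of Theorem~\ref{t1}]
By Proposition~\ref{p1}, Lemma~\ref{l6} and (P1), there is an affine homeomorphism of $\Inv(\OP)$ onto the whole of $M_G(U)$. Apply $(*)$. A free Borel $G$-space $Z$ embeds in $U$ by Lemma~\ref{l6}. The preimage of the full subset of $U$ in $(*)$ is the required set $Z_0$.

Now let $G=\mathbb Z$ and $P=\{0,\dots,2^n-1\}$, or let $G=\cD$ and let $P$ be the subgroup generated by the first $n$ generators. In both cases $G$ is tiled by translates $Pa$. The canonical images of $V_n$ under $P$ partition $\T(\OP)$, and $\wh{V_n}=2^{-n}$.

In the system on $\Sigma$ given by Lemma~\ref{l7}, apply Lemma~\ref{l5} to $PP^{-1}$ and $\delta\in(0,1)$. In each tower $(sB)_{s\in S}$ select the levels $aB$ for which the translate $Pa$ of the tiling lies in $S$. Their union $A$ has disjoint $P$-translates, and $\wh A>(1-\delta)2^{-n}$. By Lemma~\ref{l3}, both $A$ and $V_n$ have almost clopen subsets of constant measure $(1-\delta)2^{-n}$. The $P$-translates of these subsets form two towers. With the complements as one-level towers, we obtain matched positive castles.

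Start the construction of Proposition~\ref{p2} from these castles. Then $c(g)$ agrees with the canonical action on every level indexed by $p\in P$ with $gp\in P$. For large $n$ and small $\delta$, these levels cover all but a set of norm less than $\eps/2$, for each $g\in L$. Finally apply Proposition~\ref{p3} with $\eps/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
By Lemma~\ref{l6} we may regard $X$ as a subspace of $U$, and $Q$ as a proper closed face of $M_G(U)$. By (P2), there is an affine homeomorphism $\beta$ of $\Inv(\Gamma)$ onto a proper closed face of $M_G(U)$. By (P3), after composing $\beta$ with an automorphism of $M_G(U)$, we may assume that $\beta\alpha$ is the identity on $Q$. Apply $(*)$, and restrict the inverse of the resulting bijection to $X$.
\end{proof}

\subsection{Consequences for other graphs}
As before, $G$ is countably infinite and amenable.

\begin{corollary}
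\label{c1}
Let $\nu$ be an ergodic central measure of $\Gamma$. Every free ergodic action of $G$ on a standard probability space is isomorphic to some adic action on $(\T^\circ(\Gamma),\nu)$.
\end{corollary}

\begin{proof}
Embed the action in $U$ and apply Theorem~\ref{t2} to one-point faces.
\end{proof}

\begin{corollary}
\label{c2}
The following conditions on $\Gamma$ are equivalent.

{\rm 1)} Some closed face of $\Inv(\Gamma)$ is a Poulsen simplex.

{\rm 2)} There is an adic action of $G$ on $\Gamma$ into which every free zero-dimensional compact metrizable $G$-space $X$ has an equivariant Borel injection, defined almost everywhere for all invariant measures and inducing a continuous map $M_G(X)\to\Inv(\Gamma)$.

Under these conditions the action also has the universal property of Theorem~\ref{t1}.
\end{corollary}

\begin{proof}
Given 1), apply Theorem~\ref{t2} with $X=U$ and $Q=M_G(U)$, and use Lemma~\ref{l6}. Given 2), take $X=U$. The image of $M_G(U)$ is compact. It is a face, because it consists of all central measures carried by an invariant Borel set. By Lemma~\ref{l6} it is a Poulsen simplex, and every free Borel action embeds in $U$.
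\end{proof}

\section{Sharpness of the results}
\label{s8}

\subsection{Amenability and freeness}
A group with a free measure-preserving action on a probability space whose orbit relation is hyperfinite is amenable (see \cite{KM}). So only amenable groups have adic actions.

Freeness cannot be dropped on $\OP$ either. Let an Abelian group act on $\T^\circ(\OP)$, not necessarily freely, with properties (A1) and (A2). The fixed-point set of an element is invariant and is clopen in $\T^\circ(\OP)$. Its measure is therefore a continuous function on $\Inv(\OP)$ which equals $0$ or $1$ at the ergodic measures. By Proposition~\ref{p1} this function is constant. Thus the stabilizer is almost everywhere the same subgroup for all central measures. For $\mathbb Z^2$ or $\cD$, no such action can realize both a free ergodic action and a non-free one with infinite orbits.

\subsection{The exceptional sets}

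\begin{proposition}
\label{p4}
Suppose that $G$ is not locally finite. Then an adic action of $G$ has no orbit contained in a compact subset of $\T^\circ(\Gamma)$. Moreover, there is no equivariant Borel map from a non-empty minimal compact metrizable $G$-space $Z$ into $\T^\circ(\Gamma)$.
\end{proposition}

\begin{proof}
Let a finite symmetric set $L$ generate an infinite subgroup. By (A2), on a given compact set all elements of $L$ move points within their $\xi_N$-classes, for a single $N$. An orbit of the subgroup inside this compact set would be finite, contrary to freeness.

Let $\psi\colon Z\to\T^\circ(\Gamma)$ be Borel and equivariant. For some compact $C\subset\T^\circ(\Gamma)$, the set $\psi^{-1}C$ is comeagre in a non-empty open set $O$. By minimality, $FO=Z$ for some finite $F\subset G$. So $\psi^{-1}(FC)$ is comeagre, and hence it contains a whole orbit. The image of this orbit lies in the compact set $FC$, a contradiction.
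\end{proof}

Taking a minimal subset of $U$ for $Z$, we see that for these groups one cannot require $Z_0=Z$ in Theorem~\ref{t1}, on any graph. The first part of the proof also shows that a free action with property (A2) cannot be defined on the whole compact path space.

\subsection{Uncountably many central measures do not suffice}

\begin{proposition}
\label{p5}
If the set of ergodic central measures of $\Gamma$ is $\sigma$-compact, then no adic action of $\mathbb Z$ on $\Gamma$ realizes all aperiodic ergodic automorphisms.
\end{proposition}

\begin{proof}
Let $T$ generate the action, and let compact sets $E_q$ increase to the set of ergodic central measures. List the locally constant functions $f_j\colon\T(\Gamma)\to\mathbb Q[i]$ with $|f_j|\le1$. Put $f_{j,q}=(f_j\circ T^q)\overline{f_j}$, and let $A_N$ denote the ergodic average of length $N$.

The quantity $\|A_{2^r}f_{j,q}-\int f_{j,q}\,d\mu\|_{L^2(\mu)}$ is continuous in $\mu$ and non-increasing in $r$, and it tends to zero for ergodic $\mu$. By Dini's theorem there is an $N(q)$ such that
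$$
\Bigl\|A_{N(q)}f_{j,q}-\int f_{j,q}\,d\mu\Bigr\|_{L^2(\mu)}<\frac1{10}\qquad(j\le q,\ \mu\in E_q).
$$

By Baire's theorem there is an irrational $a$ such that $\operatorname{dist}(qa,\mathbb Z)<1/(100N(q))$ for infinitely many $q$. The skew shift $S(u,v)=(u+a,v+u)$ of the torus is ergodic and aperiodic. Put $\varphi=e^{2\pi iv}$. Then $\varphi_q=(\varphi\circ S^q)\overline\varphi$ is an eigenfunction of modulus one and mean zero, with eigenvalue $e^{2\pi iqa}$. For the chosen $q$ we have $\|A_{N(q)}\varphi_q\|_2>9/10$.

Suppose that $S$ is isomorphic to $(T,\mu)$. Choose $j$ with $\|f_j-\varphi\|_2<1/10$, and then one of the chosen $q$ with $q\ge j$ and $\mu\in E_q$. Since $\|f_{j,q}-\varphi_q\|_2<1/5$, we get $\|A_{N(q)}\varphi_q\|_2<1/5+1/10+1/5$, a contradiction.
\end{proof}

For example, let floor $n$ consist of the binary words of length $n$, and join each word by a double edge to each of its one-letter extensions. The ergodic central measures of this graph form a Cantor set, and the graph has no universal adic action of $\mathbb Z$.

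\section{Conclusion}

1. The graph $\OP$ is universal for all countably infinite amenable groups. The odometer factor and the bound on the generator in \cite{VZ17} are features of the two canonical actions, and they disappear after an arbitrarily small change of those actions.

2. Corollary~\ref{c2} characterizes the graphs which are universal with continuous dependence on the measure. If one asks only that each free ergodic action occur with some central measure, then a Poulsen face is sufficient, and for $\mathbb Z$ the set of ergodic central measures must fail to be $\sigma$-compact. We do not know an exact criterion in this case.

3. The Borel problem raised in \cite[\S\,1.1]{VZ17}, with no exceptional set and no continuity, is not solved here. For general amenable groups it leads to Weiss's question on hyperfiniteness (see \cite{GMRS}). Proposition~\ref{p4} shows that, unless the group is locally finite, continuous adic actions cannot provide its solution.

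\end{document}
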